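\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of $C^2$-arithmetic localization]{A Short Proof of Localization and of H\"older Regularity of the Integrated Density of States for $C^2$-cosine Like Quasi-periodic Operators on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cao, Shi and Zhang on Schr\"odinger operators on $\Z^d$ with an even $C^2$-cosine like quasi-periodic potential: the multi-scale Green's function estimates, the Center Theorem, and arithmetic Anderson and dynamical localization. The induction carries a differential inequality for the determinant of a Schur complement. No eigenvalue or eigenfunction is parameterized, so level crossings need no treatment. The same inequality gives the finite volume $\frac12$-H\"older continuity of the integrated density of states (IDS), without the earlier logarithmic loss.
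\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the quasi-periodic operator
\begin{equation}\label{model}
H(\theta)=\eps\Delta+v(\theta+x\cdot\omega)\delta_{x,y},\qquad x,y\in\Z^d,\quad \theta\in\T=\R/\Z.
\end{equation}
Here $\Delta(x,y)=\delta_{|x-y|,1}$ and $|x|=\sum_i|x_i|$. For real $t$ we write $\|t\|=\dist(t,\Z)$ and $\langle t\rangle=\dist(t,\frac12\Z)=\frac12\|2t\|$. The frequency $\omega\in[0,1]^d$ lies in ${\rm DC}_{\tau,\gamma}$ for some $\tau>d$ and $\gamma>0$, that is,
$$\|k\cdot\omega\|\ge\gamma|k|^{-\tau}\quad\text{for all }k\in\Z^d\setminus\{0\}.$$
The function $v\in C^2(\T;\R)$ is even and has exactly two critical points, both non-degenerate. They must be $0$ and $\frac12$, so after multiplying $H$ by a constant we have
\begin{equation}\label{v}
|v'(t)|\ge3\langle t\rangle\quad\text{for all }t\in\T.
\end{equation}
We assume \eqref{v} throughout. It is implied by the normalization in \cite[Footnote 1]{CSZ23}. Put $M_1=\sup_\T\max(|v|,|v'|,|v''|)$.

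We have two aims.
\begin{itemize}
\item To reprove, briefly and in full, the Green's function estimates and the localization theorems of Cao--Shi--Zhang \cite{CSZ23}.
\item To remove the logarithm from their estimate on the IDS. This comes out of the same proof.
\end{itemize}

For $d=1$, localization for such potentials at small $\eps$ is due to Sinai \cite{Sin87} and Fr\"ohlich--Spencer--Wittwer \cite{FSW90}. Chulaevsky--Dinaburg \cite{CD93} carried Sinai's method to $\Z^d$. A localization theorem is called arithmetic if it describes the permitted frequencies and phases explicitly. For the cosine, such theorems were proved by Jitomirskaya \cite{Jit99} on $\Z$, non-perturbatively, and by Ge--You \cite{GY20} and Cao--Shi--Zhang \cite{CSZ22} on $\Z^d$. The case of even $C^2$ potentials on $\Z^d$ was settled in \cite{CSZ23}. Localization for almost every phase holds without evenness \cite{FV25,CSZ24}, and for all non-constant analytic potentials \cite{CSZ26}. In the $C^2$ class on $\Z^d$, all the proofs we know follow individual eigenvalue curves from one scale to the next.

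\subsection{Main results}
In all statements $\omega\in{\rm DC}_{\tau,\gamma}$, the number $\eps_0=\eps_0(v,d,\tau,\gamma)>0$ is sufficiently small, and $0<\eps\le\eps_0$.

\subsubsection{Quantitative Green's function estimates}
Let $R_\Lambda$ be the restriction to $\Lambda$, and write $H_\Lambda=R_\Lambda HR_\Lambda$ and $G_\Lambda(\theta;E)=(H_\Lambda(\theta)-E)^{-1}$. Let $\Lambda_L(c)=\{x\in\Z^d:|x-c|\le L\}$ and $\Lambda_L=\Lambda_L(0)$. We use the scales of \cite{CSZ23}:
\begin{equation}\label{scales}
l_0=|\log\eps_0|,\quad l_{n+1}\in\{l_n^2,l_n^4\},\quad\delta_0=\eps_0^{1/20},\quad\delta_n=e^{-l_n^{2/3}}\ (n\ge1).
\end{equation}

Fix $E^*\in\R$ and $\theta^*\in\T$. The blocks of generation $n$, or $n$-blocks, will be translates $c+B_n\subset\Z^d$ of a single set $B_n=-B_n$, with centers $c$ in a set $P_n\subset\frac12\Z^d$. We start with $P_0=\Z^d$ and $B_0=\{0\}$. A block is \emph{singular} if its center lies in
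$$Q_n=\{c\in P_n:\ \dist(\sigma(H_{c+B_n}(\theta^*)),E^*)<\delta_n\},$$
and \emph{regular} otherwise. A finite set $\Lambda\subset\Z^d$ is \emph{$n$-good} if each point of $\Lambda\cap Q_0$ lies in a regular block that is contained in $\Lambda$ and has generation at most $n$.

\begin{thm}\label{main}
For every $E^*$ and $\theta^*$ one can choose $l_n$, $B_n$ and $P_n$ so that the following hold.
\begin{itemize}
\item {\rm({\bf Blocks})} For $n\ge1$, the $n$-blocks are disjoint and cover the singular $(n-1)$-blocks. Each contains all blocks of earlier generations that it meets, and $\Lambda_{l_n}(c)\subset c+B_n\subset\Lambda_{l_n+10l_{n-1}}(c)$.
\item {\rm({\bf Green's function estimates})} Let $\Lambda$ be $n$-good, $|\theta-\theta^*|<\delta_n/(10M_1)$ and $|E-E^*|<\delta_n/5$. Then, with $\gamma_0=\frac12|\log\eps|$,
$$\|G_\Lambda(\theta;E)\|\le5\delta_n^{-1},\qquad|G_\Lambda(\theta;E)(x,y)|\le e^{-\gamma_0|x-y|}.$$
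The second bound holds for $|x-y|\ge l_n^{5/6}$ if $n\ge1$, and for $x\ne y$ if $n=0$.
\item {\rm({\bf Center Theorem})} For all $c,c'\in Q_n$,
$$\min\big(\|(c-c')\cdot\omega\|,\ \|2\theta^*+(c+c')\cdot\omega\|\big)\le2\delta_n^{1/2}.$$
\end{itemize}
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{CSZ23}, with $5$ in place of $10$ and with $\gamma_0$ in place of rates $\gamma_n\in[\gamma_0/2,\gamma_0]$. As there, constructing the blocks is part of the proof. We select them by a different rule, but with the same scales, thresholds, symmetry and nesting.
\end{rem}

\subsubsection{Arithmetic version of localization}
Let $\Theta$ be the set of $\theta\in\T$ such that $\|2\theta+k\cdot\omega\|\le|k|^{-d-2}$ for infinitely many $k\in\Z^d$. For $A>0$ put
$$\Theta_A=\{\theta\in\T:\ \|2\theta+k\cdot\omega\|>A|k|^{-d-1}\text{ for all }k\in\Z^d\setminus\{0\}\}.$$

\begin{thm}\label{AL}
If $\theta\notin\Theta$, then $H(\theta)$ has pure point spectrum and its eigenfunctions decay exponentially.
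\end{thm}

\begin{thm}\label{DL}
Let $q>0$, let $\{e_x\}$ be the standard basis of $\ell^2(\Z^d)$, and put
$$\mathcal M_q(\theta)=\sup_{t\in\R}\sum_{x\in\Z^d}(1+|x|)^q|\langle e^{itH(\theta)}e_0,e_x\rangle|.$$
Then for $A>0$ and $\theta\in\Theta_A$,
$$\mathcal M_q(\theta)\le C(q,d)\max\big(|\log\min(A,1)|,|\log\eps_0|\big)^{6(q+d)}.$$
Moreover $\int_\T\mathcal M_q(\theta)\,d\theta<\infty$.
\end{thm}

\begin{rem}
These are Theorems 1.2 and 1.3 of \cite{CSZ23}, where the exponent is $12(q+2d)$.
\end{rem}

\subsubsection{H\"older continuity of the IDS}
Let $\mathcal N_\Lambda(E;\theta)$ be the number of eigenvalues of $H_\Lambda(\theta)$ in $(-\infty,E]$, counted with multiplicity and divided by $\#\Lambda$. The IDS is $\mathcal N(E)=\lim_{N\to\infty}\mathcal N_{\Lambda_N}(E;\theta)$.

\begin{thm}\label{IDS}
For every $\eta>0$ and all sufficiently large $N$ (depending on $\eta$),
$$\sup_{\theta^*\in\T,\,E^*\in\R}\big(\mathcal N_{\Lambda_N}(E^*+\eta;\theta^*)-\mathcal N_{\Lambda_N}(E^*-\eta;\theta^*)\big)\le9\eta^{1/2}.$$
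In particular, $\mathcal N$ is $\frac12$-H\"older continuous.
\end{thm}

\begin{rem}
The bound in \cite[Theorem 1.4]{CSZ23} is $C(d)\eta^{1/2}\max(1,|\log\eta|^{8d})$, and Remark 1.4 there leaves open whether the exponent $\frac12$ is attained. For the limit $\mathcal N$ this was known for the cosine, by \cite{Amo09} and Aubry duality, and for cosine like potentials on $\Z$ \cite{XGW}. To our knowledge it is new for $C^2$ potentials when $d\ge2$.
\end{rem}

\subsection{The strategy of the proof and comparison with previous works}

\subsubsection{The level crossing issue}
Near a double resonance, a block resembles the matrix $\left(\begin{smallmatrix}\alpha t&b\\ b&-\alpha t\end{smallmatrix}\right)$. Its eigenvalues $\pm\sqrt{\alpha^2t^2+b^2}$ lose smoothness as $b\to0$, and for $d\ge2$ no lower bound on $|b|$ is available. For this reason the proof in \cite{CSZ23} separates blocks with one resonant eigenvalue from blocks with two, and crossing curves from non-crossing ones. It approximates eigenfunctions at each scale, uses theorems of Rellich and Kato, and carries twelve induction hypotheses besides the geometric ones.

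The characteristic polynomial $E^2-\alpha^2t^2-b^2$, however, has second derivative $-2\alpha^2$ in $t$ whatever $b$ is. We therefore work only with the determinant $D_n(t,E)$ of the Schur complement of $H_{B_n}(t)-E$ on a small core $A_n\subset B_n$. It is $C^2$ and even in $t$, and we prove
\begin{equation}\label{idea}
|\partial_ED_n|\le\kappa_n,\qquad|\partial_tD_n|\ge2(\#A_n)^2\kappa_n\langle t\rangle
\end{equation}
for some $\kappa_n\ge l_n^{-4\tau}$. One integration turns \eqref{idea} into the Center Theorem.

Up to a negligible error, $D_{n+1}(t)$ equals either $D_n(t)$ or $D_n(t+s)D_n(t-s)$. In the first case \eqref{idea} persists. In the second, both factors nearly vanish while their $t$-derivatives do not. By the product rule $\partial_t^2D_{n+1}$ is then much larger than $\partial_ED_{n+1}$, and evenness gives \eqref{idea} again. There is room to spare for the factor $(\#A_n)^2$, which is what removes the logarithm in Theorem \ref{IDS}.

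\subsubsection{Ideas taken from earlier work}
The framework of centers and mirror images comes from \cite{FSW90,CSZ23}. Determinants of Schur complements, their approximate factorization and the dichotomy between simple and double resonances were used for the cosine by Bourgain \cite{Bou00}. The paper \cite{CSZ22} added symmetric blocks with half-integer centers and even determinants, and is the closest to ours in method. Those arguments, like \cite{CSZ26}, locate complex zeros by the Weierstrass preparation theorem or Rouch\'e's theorem, so they require analyticity. Our contribution is that the real-variable inequality \eqref{idea} can replace that step.

Transversality of products of smooth functions is central in Eliasson's work \cite{Eli97}, and Schur complements were applied to Lipschitz monotone potentials in \cite{CSZ25}. We patch Green's functions by a left inverse and a Neumann series in a weighted norm, a device found for instance in Berti--Bolle \cite{BB12}. Both localization theorems follow from one two-point bound of the type studied by Germinet--Klein \cite{GK06}. Lemma \ref{closure} is a version of \cite[Appendix D]{CSZ23}.

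No result of these papers is assumed. Beyond calculus and linear algebra, we use only Shnol's theorem and the equidistribution of irrational rotations.

\subsection{Organization of the paper}
After fixing notation in \S\ref{pre}, we prove Theorem \ref{main} in \S\ref{msa}. Theorems \ref{AL}, \ref{DL} and \ref{IDS} occupy \S\ref{secAL}, \S\ref{secDL} and \S\ref{secIDS}. The Appendix contains the geometric lemma that shapes the blocks.

\section{Preliminaries}\label{pre}

\subsection{Scales}
The letter $C$ denotes constants depending only on $v,d,\tau,\gamma$. Put $\delta_{-1}=1$. Since $l_n\ge l_0^{2^n}$, for any given $C$ and small $\eps_0$ we have
$$C^{2^n}\le l_n,\qquad l_n^C\le\delta_n^{-1},\qquad C\delta_n\le\delta_{n-1}\qquad(n\ge0).$$
We use these relations without comment. They give in particular
\begin{equation}\label{dio}
\|k\cdot\omega\|>15\delta_n^{1/2}\quad\text{for }k\in\Z^d,\ 0<|k|\le10l_n^4.
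\end{equation}

\subsection{Lattices}
A \emph{lattice} is a coset $\LL$ of $\Z^d$ in $\frac12\Z^d$. Formula \eqref{model} defines $H(\theta)$ on every lattice. Translation by $c\in\frac12\Z^d$ and, since $v$ is even, reflection give the identifications
\begin{equation}\label{sym}
H_{c+\Lambda}(\theta)\cong H_\Lambda(\theta+c\cdot\omega),\qquad H_{-\Lambda}(\theta)\cong H_\Lambda(-\theta).
\end{equation}
We write $T=H-E$. Matrices on a subset of a lattice are extended by zero.

\subsection{Matrix norms}
For $\beta\ge0$ put
$$\|F\|_\beta=\sup_x\sum_y|F(x,y)|\eps^{-\beta|x-y|}.$$
We call the inner sum the $\beta$-norm of row $x$. The norm $\|\cdot\|_\beta$ is complete, submultiplicative and increasing in $\beta$. We shall use
$$\beta_n=\frac{7+2^{-n}}{10}\in\Big(\frac7{10},\frac45\Big],\qquad K_0=\eps^{-1/10},\qquad K_n=\eps^{-l_n^{3/4}}\ (n\ge1).$$
Note that $\|\eps\Delta\|_{\beta_n}\le2d\eps^{1/5}\le1$.

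For a matrix or scalar function $S(t,E)$, let $\|S\|_{C^2}$ be the supremum of the $\|\cdot\|_0$-norms of its partial derivatives of order $0$, $1$ and $2$.

\begin{lem}\label{det}
Let $S,\tilde S$ be $a\times a$ matrix functions with $\|S\|_{C^2},\|\tilde S\|_{C^2}\le M$, where $M\ge1$. Then
$$\|\det S\|_{C^2}\le(8M)^a,\qquad\|\det S-\det\tilde S\|_{C^2}\le(8M)^a\|S-\tilde S\|_{C^2}.$$
\end{lem}
\begin{proof}
A derivative of $\det S$ of order at most two is a sum of at most $a^2$ determinants, whose rows are derivatives of the rows of $S$. A determinant is bounded by the product of the $\ell^1$-norms of its rows. For the difference, change one row at a time. Finally, $a^3\le8^a$.
\end{proof}

\section{Quantitative Green's function estimates}\label{msa}

Fix $E^*\in\R$. Stage $n$ of the induction consists of the following data, none of which depends on the phase:
\begin{itemize}
\item a scale $l_n$ as in \eqref{scales};
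\item nonempty finite subsets $A_n\subset B_n$ of a lattice $\LL_n$, both symmetric about $0$;
\item a window $W_n=-W_n\subset\T$ such that $W_n\cap[0,\frac12]$ is a closed interval or empty.
\end{itemize}
Put $a_n=\#A_n$ and $J_n=\{E:|E-E^*|\le\delta_{n-1}/2\}$, and let
$$Z_n(\eta)=\{t\in W_n:\ \dist(\sigma(H_{B_n}(t)),E^*)<\eta\},\qquad Z_n=Z_n(\delta_n).$$
These sets of phases are symmetric by \eqref{sym}.

Given a lattice $\LL$ and a phase $\theta$, an \emph{$n$-center} is a point $c\in\frac12\Z^d$ with
$$c+\LL_n=\LL\quad\text{and}\quad\theta+c\cdot\omega\in W_n.$$
Its \emph{block} is $c+B_n$ and its \emph{core} is $c+A_n$. All three are called singular if $\theta+c\cdot\omega\in Z_n$, and regular otherwise. The sum and the difference of two $n$-centers lie in $\Z^d$. The set $P_n$ of Theorem \ref{main} will be the set of $n$-centers for $\Z^d$ and $\theta^*$. By \eqref{sym}, $Q_n$ is then the set of singular ones.

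For $(t,E)\in W_n\times J_n$ and $T=H(t)-E$, define the Schur complement and its determinant by
\begin{equation}\label{schur}
S_n=T_{A_n}-\eps^2R_{A_n}\Delta G_{B_n\setminus A_n}\Delta R_{A_n},\qquad D_n=\det S_n=\frac{\det T_{B_n}}{\det T_{B_n\setminus A_n}}.
\end{equation}
We check in \S\ref{stage} that the denominator does not vanish.

\subsection{Definition and properties of $Q_0$}
Take $A_0=B_0=\{0\}$, $\LL_0=\Z^d$ and $W_0=\T$. Every site is a $0$-core, $Q_0=\{x:|v(\theta^*+x\cdot\omega)-E^*|<\delta_0\}$, and $D_0=S_0=v(t)-E$.

\subsection{Induction hypothesis}
The first three conditions are required only for $n\ge1$.
\begin{itemize}
\item[\bf(H1)] We have $a_n\le2^n$, $|x|\le6l_n^{1/2}$ for $x\in A_n$, and
$$\{x\in\LL_n:|x|\le l_n\}\subset B_n\subset\{x\in\LL_n:|x|\le l_n+10l_{n-1}\}.$$
\item[\bf(H2)] Let $c\ne c'$ be $n$-centers for the same lattice and for phases $\theta,\theta'$ respectively. If $\|\theta-\theta'\|\le\delta_{n-1}^{1/2}$, then $|c-c'|>10l_n$.
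\item[\bf(H3)] For every lattice and phase, each singular $(n-1)$-core lies in an $n$-core, each $n$-core is a union of $(n-1)$-cores, and each $n$-block contains all blocks of earlier generations that it meets.
\item[\bf(H4)] $W_n$ contains every point within distance $\delta_{n-1}^{1/2}$ of $Z_n$.
\item[\bf(H5)] There is $\kappa_n\ge l_n^{-4\tau}$ such that, on $W_n\times J_n$,
$$|\partial_ED_n|\le\kappa_n,\qquad|\partial_tD_n|\ge(2+2^{-n})a_n^2\kappa_n\langle t\rangle.$$
\end{itemize}
At stage $0$, (H4) is trivial, and (H5) with $\kappa_0=1$ is \eqref{v}. By (H1) and (H2), at a given phase distinct blocks of one generation $n\ge1$ are at distance more than $6l_n$ from each other.

\subsection{Green's functions and the Center Theorem at stage $n$}\label{stage}
The two lemmas below use only (H1)--(H3), at the stages up to $n$. Fix a lattice and a phase $\theta^*$. We call a set $\Lambda$, finite or not, \emph{$n$-admissible} if each $x\in\Lambda$ lies in the \emph{core} of a regular block $B(x)\subset\Lambda$ of generation at most $n$.

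\begin{lem}\label{adm}
\begin{itemize}
\item[\rm(a)] Suppose $\Lambda$ contains every block of generation at most $n$ that it meets. Let $X$ be a union of $n$-cores, among them all singular $n$-cores that meet $\Lambda$. Then $\Lambda\setminus X$ is $n$-admissible.
\item[\rm(b)] If $n\ge1$ and $B$ is an $n$-block with core $A$, then $B\setminus A$ is $(n-1)$-admissible.
\item[\rm(c)] Every $n$-good set is $n$-admissible.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $x\in\Lambda\setminus X$. Start from the $0$-core $\{x\}$. As long as the current core is singular, pass by (H3) to a core of the next generation containing it. Since $x$ is in no singular $n$-core, we reach a regular $m$-core containing $x$, with $m\le n$. Its block meets $\Lambda$, so it lies in $\Lambda$. By (H3), $X$ is a union of $m$-cores. None of them contains $x$, so they belong to other $m$-blocks. Hence our block misses $X$.

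(b) A singular $(n-1)$-core meeting $B$ lies in an $n$-core meeting $B$, which must be $A$. By (H3) we may therefore apply (a) at stage $n-1$, with $\Lambda=B$ and $X=A$.

(c) A point outside $Q_0$ is itself a regular $0$-core. Any other point of an $n$-good set $\Lambda$ lies in a regular block $B\subset\Lambda$ of generation at most $n$. If it is not in the core of $B$, use (b).
\end{proof}

\begin{lem}\label{green}
Let $\Lambda$ be $n$-admissible and $\delta_n\le\eta\le\delta_{n-1}$. Suppose that the blocks $B(x)$ of generation $n$ satisfy $\dist(\sigma(H_{B(x)}(\theta^*)),E^*)\ge\eta$, which is automatic for $\eta=\delta_n$. If
$$M_1|\theta-\theta^*|+|E-E^*|\le\eta/2,$$
then $H_\Lambda(\theta)-E$ has a left inverse $G_\Lambda$ with $\|G_\Lambda\|_{\beta_n}\le K_n$. For finite $\Lambda$ this is the inverse.
\end{lem}
\begin{proof}
We use induction on $n$. Let $T=H(\theta)-E$. It differs from $H(\theta^*)-E^*$ by at most $\eta/2$ in norm. So $\|G_{B(x)}\|\le2\delta_m^{-1}$, where $m\le n$ is the generation of $B(x)$.

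Define a matrix on $\Lambda$ by $F(x,y)=G_{B(x)}(x,y)$. Then $FT_\Lambda=I+Y$, where $Y(x,y)=0$ for $y\in B(x)$, and
$$Y(x,y)=\eps\sum_{z\in B(x),\ |z-y|=1}G_{B(x)}(x,z)\quad\text{for }y\in\Lambda\setminus B(x).$$
We claim that the $\beta_m$-norm of row $x$ is at most $K_m/2$ for $F$, and at most $1/2$ for $Y$. Since $\beta_n\le\beta_m$ and $K_m\le K_n$, the lemma then holds with $G_\Lambda=(I+Y)^{-1}F$.

For $m=0$ the two norms are at most $2\delta_0^{-1}$ and $4d\eps^{1/5}\delta_0^{-1}$. This suffices because $\delta_0^{-1}\le\eps^{-1/20}$.

For $m\ge1$, let $B=B(x)$ and let $A\ni x$ be its core. Lemma \ref{adm}(b) and the induction give $\|G_{B\setminus A}\|_{\beta_{m-1}}\le K_{m-1}$. By the resolvent identity,
$$R_AG_B=R_AG_BR_A(I-\eps\Delta G_{B\setminus A}).$$
Hence, by (H1), the $\beta_{m-1}$-norm of row $x$ of $F$ is at most
$$2^m\cdot2\delta_m^{-1}\cdot\eps^{-12l_m^{1/2}}(1+K_{m-1})\le\eps^{-2l_m^{2/3}}\le K_m/2.$$
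This proves the claim for $F$. The sites $z$ in the formula for $Y$ have a neighbor outside $B$, so $|z-x|\ge l_m/2$. Thus the $\beta_m$-norm of row $x$ of $Y$ is at most
$$\eps^{(\beta_{m-1}-\beta_m)l_m/2}K_m/2=\tfrac12\,\eps^{2^{-m}l_m/20-l_m^{3/4}}\le\tfrac12.\qedhere$$
\end{proof}

If $t\in W_n$, then $0$ is an $n$-center for the lattice $\LL_n$ and the phase $t$. So for $n\ge1$ the two lemmas give
\begin{equation}\label{annulus}
\|G_{B_n\setminus A_n}(t;E)\|_{\beta_{n-1}}\le K_{n-1}\quad\text{on }W_n\times J_n.
\end{equation}
Therefore $D_n$ is well defined and $C^2$ on $W_n\times J_n$. It vanishes exactly when $E\in\sigma(H_{B_n}(t))$. By \eqref{sym} it is even in $t$, and being periodic it is also even about $t=\frac12$.

The next statement is the Center Theorem in a slightly stronger form.

\begin{prop}\label{center}
Assume also {\rm(H5)} at stage $n$. If $0<\eta\le\delta_{n-1}/2$ and $t,t'\in Z_n(\eta)$, then
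$$\min(\|t-t'\|,\|t+t'\|)\le2\eta^{1/2}/a_n.$$
\end{prop}
\begin{proof}
By symmetry we may assume $0\le t<t'\le\frac12$, and then the left side is $t'-t$. The function $D_n(t,\cdot)$ has a zero within $\eta$ of $E^*$, so $|D_n(t,E^*)|\le\kappa_n\eta$. The same holds at $t'$. We have $[t,t']\subset W_n$, and $\partial_tD_n(\cdot,E^*)$ has no zero in $(t,t')$, so it keeps one sign there. Since $\langle u\rangle\ge\min(u-t,t'-u)$ on this interval,
$$2\kappa_n\eta\ge|D_n(t',E^*)-D_n(t,E^*)|\ge2a_n^2\kappa_n\int_t^{t'}\langle u\rangle\,du\ge\tfrac12a_n^2\kappa_n(t'-t)^2.\qedhere$$
\end{proof}

\subsection{Definition and properties of $Q_{n+1}$}
Let $n\ge0$ and suppose that stages $0,\dots,n$ have been built.

If $Z_n=\emptyset$, take $W_{n+1}=\emptyset$, $l_{n+1}=l_n^2$, $A_{n+1}=A_n$ and $B_{n+1}=\{x\in\LL_n:|x|\le l_{n+1}\}$. There are then no $(n+1)$-centers, and (H1)--(H5) are trivial.

Otherwise fix $z\in Z_n$ and write $\rho=\delta_n^{1/2}$. By Proposition \ref{center}, every point of $Z_n$ is within $2\rho$ of $z$ or $-z$. We choose a scale, a window and a set $\Pi=-\Pi$ of one or two shifts.

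\smallskip\noindent
{\bf Case 1.} \emph{$\|2z-k\cdot\omega\|>8\rho$ for all $k\in\Z^d$ with $|k|\le10l_n^2$.} Put
$$l_{n+1}=l_n^2,\qquad\Pi=\{0\},\qquad W_{n+1}=\{t:\min(\|t-z\|,\|t+z\|)\le3\rho\}.$$
The choice $k=0$ gives $\langle z\rangle>4\rho$, so $\langle t\rangle\ge\rho$ on $W_{n+1}$.

\smallskip\noindent
{\bf Case 2.} \emph{$\|2z-k\cdot\omega\|\le8\rho$ for some $k\in\Z^d$ with $|k|\le10l_n^2$}, where $k=0$ is allowed. Then $\|z-\mu-\frac12k\cdot\omega\|\le4\rho$ for some $\mu\in\{0,\frac12\}$. Put
$$l_{n+1}=l_n^4,\qquad\Pi=\{k/2,-k/2\},\qquad W_{n+1}=\{t:\|t-\mu\|\le7\rho\}.$$
In this case
\begin{equation}\label{six}
\text{every point of $Z_n$ is within $6\rho$ of $\mu+p\cdot\omega$ for some $p\in\Pi$.}
\end{equation}

In both cases let $A_{n+1}=\Pi+A_n$, and let $\LL_{n+1}$ be the lattice containing this set.

To define $B_{n+1}$, consider all blocks in $\LL_{n+1}$ of generations $1\le m\le n$, for all phases $t\in W_{n+1}$ at once. This family is symmetric under $x\mapsto-x$. The window $W_{n+1}$ consists of at most two arcs, each of length at most $14\rho\le\delta_{m-1}^{1/2}$. By (H2), the $m$-centers arising from one arc are more than $10l_m$ apart. So Lemma \ref{closure} applies, and we set
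$$B_{n+1}=\overline U,\qquad U=\{x\in\LL_{n+1}:|x|\le l_{n+1}\}.$$
This set is symmetric, because $U$ and the family are.

\begin{prop}
{\rm(H1)--(H4)} hold at stage $n+1$.
\end{prop}
\begin{proof}
(H1) follows from Lemma \ref{closure} and, in Case 2, from $5l_n^2+6l_n^{1/2}\le6l_{n+1}^{1/2}$.

For (H2), put $j=c-c'\in\Z^d\setminus\{0\}$. If $\theta+c\cdot\omega$ and $\theta'+c'\cdot\omega$ lie on the same arc of $W_{n+1}$, then $\|j\cdot\omega\|\le15\rho$, and $|j|>10l_n^4$ by \eqref{dio}. Otherwise we are in Case 1 and $\|2z\pm j\cdot\omega\|\le7\rho$ for one of the signs. Then $|j|>10l_n^2=10l_{n+1}$.

For (H3), let $t\in W_{n+1}$ and $p\in\Pi$. Then $t+p\cdot\omega$ is within $11\rho\le\delta_{n-1}^{1/2}$ of $z$ or $-z$. By (H4) at stage $n$,
\begin{equation}\label{nest}
W_{n+1}+p\cdot\omega\subset W_n\quad\text{for }p\in\Pi.
\end{equation}
So if $c$ is an $(n+1)$-center, the points $c+p$ are $n$-centers, and their cores make up $c+A_{n+1}$. Next let $c'$ be a singular $n$-center at the phase $\theta$. Then $\theta+(c'-p)\cdot\omega\in W_{n+1}$ for some $p\in\Pi$; in Case 2 this is \eqref{six}. Thus $c'-p$ is an $(n+1)$-center, and its core contains $c'+A_n$. Finally, let $c$ be an $(n+1)$-center at the phase $\theta$. Translation by $-c$ carries the blocks at $\theta$ to blocks in $\LL_{n+1}$ at the phase $\theta+c\cdot\omega\in W_{n+1}$. So the last clause of (H3) holds by the choice of $B_{n+1}$.

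For (H4), let $t\in Z_{n+1}$. We claim that $t+p\cdot\omega\in Z_n$ for some $p\in\Pi$. If not, the blocks $p+B_n\subset B_{n+1}$ are all regular at the phase $t$. Together with Lemma \ref{adm}(b), this makes $B_{n+1}$ $n$-admissible. By Lemma \ref{green}, $H_{B_{n+1}}(t)$ then has no eigenvalue within $\delta_n/2$ of $E^*$, a contradiction.

In Case 1 the claim places $t$ within $2\rho$ of $z$ or $-z$. In Case 2, \eqref{six} gives $p'\in\Pi$ with $\|t-\mu+(p-p')\cdot\omega\|\le6\rho$. Then $\|(p-p')\cdot\omega\|\le13\rho$, so $p=p'$ by \eqref{dio}, and $\|t-\mu\|\le6\rho$. In both cases every point within $\rho$ of $t$ lies in $W_{n+1}$.
\end{proof}

In particular, \eqref{annulus} holds at stage $n+1$. We now compare the two determinants.

\begin{lem}\label{product}
We have $\|D_n\|_{C^2}\le l_n$ on $W_n\times J_n$. On $W_{n+1}\times J_{n+1}$,
$$D_{n+1}(t,E)=\prod_{p\in\Pi}D_n(t+p\cdot\omega,E)+r(t,E),$$
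where $r$ is even in $t$ and $\|r\|_{C^2}\le\delta_n^9$.
\end{lem}
\begin{proof}
The product is defined by \eqref{nest}. It is even because $\Pi=-\Pi$, so $r$ is even. Put $A=A_{n+1}$, $V=B_{n+1}\setminus A$ and $\tilde S(t,E)=\bigoplus_{p\in\Pi}S_n(t+p\cdot\omega,E)$, a matrix on $A$. We first show that
\begin{equation}\label{split}
\|S_{n+1}-\tilde S\|_{C^2}\le\delta_n^{10}.
\end{equation}
The first and second derivatives of $T$ are diagonal and bounded by $M_1$, and $\partial G=-G(\partial T)G$. So by \eqref{annulus}, the derivatives of $G_V$ of order at most two have $\beta_n$-norm at most $CK_n^3$.

For $n=0$ we have $S_1-\tilde S=\eps R_A\Delta R_A-\eps^2R_A\Delta G_V\Delta R_A$. Its $C^2$-norm is at most $C\eps\le\delta_0^{10}$.

For $n\ge1$, put $V'=(\Pi+B_n)\setminus A\subset V$. The blocks $p+B_n$ are disjoint and not adjacent. Hence $\tilde S$ is the Schur complement of $T_{\Pi+B_n}$ on $A$, and $G_{V'}$ obeys the same bounds as $G_V$, by \eqref{annulus} at stage $n$. All neighbors of $A$ in $V$ lie in $V'$, and $R_{V'}G_V=G_{V'}-\eps G_{V'}\Delta R_{V\setminus V'}G_V$. Therefore
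$$S_{n+1}-\tilde S=\eps^3\big(R_A\Delta G_{V'}\Delta R_{V\setminus V'}\big)G_V\Delta R_A.$$
The factor in parentheses joins sites at distance at least $l_n/2$, by (H1). So the $C^2$-norm is at most $CK_n^6\eps^{\beta_nl_n/2}\le e^{-l_n}\le\delta_n^{10}$. This proves \eqref{split}.

Since $Z_n\neq\emptyset$, all earlier sets $Z_m$ are nonempty, and \eqref{split} holds at all earlier steps too. From $Z_0\ne\emptyset$ we get $|E^*|\le M_1+1$, so $\|S_0\|_{C^2}\le2M_1+2$. Direct sums do not increase the $C^2$-norm. Summing \eqref{split}, we see that $S_n$, $\tilde S$ and $S_{n+1}$ have $C^2$-norm at most $M=2M_1+3$. Now apply Lemma \ref{det}, using $(8M)^{2^{n+1}}\le l_n\le\delta_n^{-1}$.
\end{proof}

\begin{prop}
{\rm(H5)} holds at stage $n+1$.
\end{prop}
\begin{proof}
\emph{Suppose $\Pi=\{0\}$}, so that $a_{n+1}=a_n$ and $D_{n+1}=D_n+r$. We have $|\partial_tr|\le\delta_n^8\langle t\rangle$. In Case 1 this holds because $\langle t\rangle\ge\rho$. In Case 2 it follows from the mean value theorem, because $\partial_tr(\mu,E)=0$ by evenness and $\langle t\rangle=\|t-\mu\|$. Since $2^{-n-1}\kappa_n\ge4\delta_n^8$, (H5) holds with $\kappa_{n+1}=\kappa_n+\delta_n^8$.

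\emph{Suppose $\Pi=\{\pm k/2\}$ with $k\ne0$.} Put $s=\frac12k\cdot\omega$ and $f_\pm(t,E)=D_n(t\pm s,E)$, so that $D_{n+1}=f_+f_-+r$. As $z\in Z_n$, we have $D_n(\pm z,\lambda)=0$ for some $\lambda$ with $|\lambda-E^*|<\delta_n$. On $W_{n+1}\times J_{n+1}$ we have $|E-\lambda|\le\rho$, and $t\pm s$ is joined to $\pm z$ by an arc of length at most $11\rho$. This arc lies in $W_n$ by (H4). Hence
$$|f_\pm|\le12\rho l_n.$$
On the other hand,
$$\langle t\pm s\rangle\ge\tfrac12\|k\cdot\omega\|-7\rho\ge\tfrac12\gamma(10l_n^2)^{-\tau}-7\rho\ge l_n^{-3\tau},$$
so (H5) at stage $n$ gives $|\partial_tf_\pm|\ge l_n^{-7\tau}$. By the product rule,
\begin{align*}
|\partial_t^2D_{n+1}|&\ge2l_n^{-14\tau}-24\rho l_n^2-\delta_n^9\ge l_n^{-14\tau},\\
|\partial_ED_{n+1}|&\le24\rho l_n^2+\delta_n^9\le l_n^{-16\tau}.
\end{align*}
Take $\kappa_{n+1}=l_n^{-16\tau}=l_{n+1}^{-4\tau}$. By evenness $\partial_tD_{n+1}(\mu,E)=0$, so the mean value theorem gives
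$$|\partial_tD_{n+1}|\ge l_n^{2\tau}\kappa_{n+1}\langle t\rangle\ge3a_{n+1}^2\kappa_{n+1}\langle t\rangle.\qedhere$$
\end{proof}

The induction is complete.

\begin{proof}[Proof of Theorem \ref{main}]
The statements about blocks follow from (H1)--(H3). The Center Theorem is Proposition \ref{center} with $\eta=\delta_n$, $t=\theta^*+c\cdot\omega$ and $t'=\theta^*+c'\cdot\omega$.

An $n$-good set $\Lambda$ is $n$-admissible, and in the stated range $M_1|\theta-\theta^*|+|E-E^*|<3\delta_n/10$. So Lemma \ref{green} applies with $\eta=\delta_n$ at every energy within $\delta_n/5$ of $E$. None of these energies is an eigenvalue of $H_\Lambda(\theta)$, whence $\|G_\Lambda(\theta;E)\|\le5\delta_n^{-1}$. The lemma also gives $|G_\Lambda(\theta;E)(x,y)|\le K_n\eps^{7|x-y|/10}$, and $K_n\le\eps^{-|x-y|/5}$ for the stated $x$ and $y$.
\end{proof}

\section{Arithmetic version of Anderson localization}\label{secAL}

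Both localization theorems rest on the following bound, whose hypothesis does not involve the energy.

\begin{lem}\label{two}
Let $\theta\in\T$ and $x\in\Z^d$ with $|x|\ge l_0^4$. Suppose that
\begin{equation}\label{phase}
\|2\theta+k\cdot\omega\|>2\exp(-\tfrac12|x|^{1/6})\quad\text{for all }k\in\Z^d\text{ with }|x|/2\le|k|\le2|x|.
\end{equation}
Then for every $E\in\R$, every polynomially bounded solution of $H(\theta)\psi=E\psi$ satisfies
\begin{equation}\label{twopoint}
|\psi(0)\psi(x)|\le\eps^{|x|/20}\sum_{y\in\Z^d}e^{-|y|}\big(|\psi(y)\psi(x)|+|\psi(0)\psi(x+y)|\big).
\end{equation}
\end{lem}
\begin{proof}
Apply \S\ref{msa} with $E^*=E$ and $\theta^*=\theta$. Choose $n\ge1$ with $l_n\le|x|<l_{n+1}$. Then $|x|<l_n^4$, so $\delta_n\le\exp(-|x|^{1/6})$. Let $X$ be the union of the singular $n$-cores.

Suppose that both $0$ and $x$ are within $|x|/5$ of $X$. By (H1) there are $c,c'\in Q_n$ with $|c|,|c'-x|\le|x|/4$. The integer vectors $c'\pm c$ have length between $|x|/2$ and $2|x|$. So \eqref{dio} and \eqref{phase} contradict the Center Theorem. Hence some $w\in\{0,x\}$ has $\dist(w,X)>|x|/5$.

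By Lemma \ref{adm}(a), $\Lambda=\Z^d\setminus X$ is $n$-admissible. Apply the left inverse from Lemma \ref{green} to the equation $T_\Lambda R_\Lambda\psi=-\eps R_\Lambda\Delta R_X\psi$. All sums converge absolutely, and we obtain
$$|\psi(w)|\le K_n\sum_{y\in X}\eps^{7|w-y|/10}|\psi(y)|\le K_n\eps^{|x|/10}\sum_{y\in\Z^d}\eps^{|y|/5}|\psi(w+y)|.$$
Here $K_n\le\eps^{-|x|/20}$ and $\eps^{1/5}\le e^{-1}$. Multiplying by the value of $|\psi|$ at the other point of $\{0,x\}$ gives \eqref{twopoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AL}]
Let $\psi\ne0$ be a polynomially bounded solution of $H(\theta)\psi=E\psi$, and pick $x_0$ with $\psi(x_0)\ne0$. Then $\psi(x_0+\cdot)$ solves the equation at the phase $\theta'=\theta+x_0\cdot\omega$. Since $\theta\notin\Theta$, we have $\|2\theta'+k\cdot\omega\|>|k+2x_0|^{-d-2}$ for large $|k|$. So \eqref{phase} holds at $\theta'$ for all large $|x|$. The sum in \eqref{twopoint} grows at most polynomially in $|x|$, and therefore $\psi$ decays exponentially.

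Shnol's theorem (see \cite{Ber68} or \cite[\S7]{Kir08}) states that the spectral measure of a Schr\"odinger operator on $\Z^d$ is carried by the energies admitting a nonzero polynomially bounded solution. We have shown that each such energy is an eigenvalue. So the spectrum is pure point. Eigenfunctions are bounded, so they decay exponentially.
\end{proof}

\section{Dynamical localization}\label{secDL}

\begin{proof}[Proof of Theorem \ref{DL}]
We may assume $A\le1$. Let $\theta\in\Theta_A$ and $L=\max(l_0^4,(4|\log A|)^6)$. For $|x|\ge L$, both $A^{-1}$ and $2(2|x|)^{d+1}$ are at most $\exp(\frac14|x|^{1/6})$. Hence \eqref{phase} holds.

Since $\theta\notin\Theta$, there is an orthonormal basis $\{\psi_\alpha\}$ of eigenfunctions. By the Cauchy--Schwarz inequality, $\sum_\alpha|\psi_\alpha(y)\psi_\alpha(y')|\le1$ for all $y,y'$. Summing \eqref{twopoint} over $\alpha$ gives
$$|\langle e^{itH(\theta)}e_0,e_x\rangle|\le\sum_\alpha|\psi_\alpha(0)\psi_\alpha(x)|\le C(d)e^{-|x|}\quad\text{for }|x|\ge L.$$
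For $|x|<L$ the left side is at most $1$. Thus $\mathcal M_q(\theta)\le C(q,d)L^{q+d}$, which is the first assertion.

The measure of $\T\setminus\Theta_A$ is at most $\sum_{k\ne0}2A|k|^{-d-1}\le C(d)A$. Splitting $\T$ according to the least integer $j\ge0$ with $\theta\in\Theta_{e^{-j}}$, we get
$$\int_\T\mathcal M_q(\theta)\,d\theta\le C(q,d)\sum_{j\ge0}(j+l_0)^{6(q+d)}e^{-j}<\infty.\qedhere$$
\end{proof}

\section{H\"older continuity of the IDS}\label{secIDS}

\begin{proof}[Proof of Theorem \ref{IDS}]
The bound is trivial for $\eta>1/4$. For $\eta\le1/4$, fix $E^*$ and $\theta^*$, choose $n\ge0$ with $\delta_n<4\eta\le\delta_{n-1}$, and put $\eta'=\max(2\eta,\delta_n)$. Then
$$\delta_n\le\eta'\le\delta_{n-1}/2,\qquad2\eta\le\eta'\le4\eta.$$
Since $\delta_{n-1}\ge4\eta$, the numbers $n$, $a_n$ and $l_n$ are bounded in terms of $\eta$ and $\eps_0$. This makes the terms $o(1)$ below uniform in $E^*$ and $\theta^*$ as $N\to\infty$.

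Let $X$ be the union of the $n$-cores whose centers satisfy $\theta^*+c\cdot\omega\in Z_n(\eta')$. Let $\overline{\Lambda_N}$ be given by Lemma \ref{closure}, for the blocks of generations $1,\dots,n$ at the phase $\theta^*$. By Lemma \ref{adm}(a), the set $\Lambda=\overline{\Lambda_N}\setminus X$ is $n$-admissible. The core of $B(x)$ contains $x\notin X$, so Lemma \ref{green} applies with $\eta'$. Hence $H_\Lambda(\theta^*)$ has no eigenvalue in $[E^*-\eta,E^*+\eta]$.

By Cauchy interlacing, adding or deleting one site changes the number of eigenvalues in an interval by at most one. So the number of eigenvalues of $H_{\Lambda_N}(\theta^*)$ in $[E^*-\eta,E^*+\eta]$ is at most
$$\#(X\cap\Lambda_N)+\#(\overline{\Lambda_N}\setminus\Lambda_N)=\#(X\cap\Lambda_N)+o(1)\#\Lambda_N.$$

By Proposition \ref{center}, $Z_n(\eta')$ is covered by two arcs of length $4\eta^{1/2}/a_n$. If $x\in X$, then $\theta^*+x\cdot\omega$ lies in $Z_n(\eta')+A_n\cdot\omega$. This set is covered by $2a_n$ arcs of total length $8\eta^{1/2}$. Since $\omega_1$ is irrational, its multiples are equidistributed, uniformly over arcs. Cutting $\Lambda_N$ into segments parallel to the first axis, we obtain
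$$\#(X\cap\Lambda_N)\le(8\eta^{1/2}+o(1))\#\Lambda_N.$$
The theorem follows.
\end{proof}

\appendix
\section{The shape of the blocks}

\begin{lem}\label{closure}
For each $1\le m\le n$, suppose we are given a family of subsets of a lattice, called $m$-blocks. They are indexed by their centers, and each lies within $2l_m$ of its center. Suppose that the centers of the $m$-blocks can be split into two classes, in each of which distinct points are more than $10l_m$ apart.

Call a finite sequence of blocks a chain if consecutive members intersect. For a set $U$, let $\overline U$ be the union of $U$ and all chains whose first member meets $U$. Then $\overline U$ contains every block that it meets, and lies within $10l_n$ of $U$.
\end{lem}
\begin{proof}
A block meeting $\overline U$ either starts such a chain or extends one. This proves the first assertion. For the second, we show by induction on $m$ that two points joined by a chain of blocks of generations at most $m$ are at most $10l_m$ apart.

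Take a shortest such chain, so that no block is repeated. Each run of blocks of generation less than $m$ has diameter at most $10l_{m-1}$; for $m=1$ there are no such runs. So successive $m$-blocks in the chain have centers at most $4l_m+10l_{m-1}\le5l_m$ apart. Three successive ones would have centers pairwise within $10l_m$. Two of these centers would be in the same class, which is impossible. Hence the chain has at most two $m$-blocks, and the distance is at most $8l_m+30l_{m-1}\le10l_m$.
\end{proof}

\begin{thebibliography}{FSW90}

\bibitem[Amo09]{Amo09} S. Hadj Amor, H\"older continuity of the rotation number for quasi-periodic co-cycles in $SL(2,\R)$, \emph{Comm. Math. Phys.} 287 (2009), 565--588.

\bibitem[BB12]{BB12} M. Berti and P. Bolle, Sobolev quasi-periodic solutions of multidimensional wave equations with a multiplicative potential, \emph{Nonlinearity} 25 (2012); arXiv:1202.2424.

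\bibitem[Ber68]{Ber68} Yu. M. Berezanskii, \emph{Expansions in Eigenfunctions of Selfadjoint Operators}, Transl. Math. Monogr. 17, Amer. Math. Soc., 1968.

\bibitem[Bou00]{Bou00} J. Bourgain, H\"older regularity of integrated density of states for the almost Mathieu operator in a perturbative regime, \emph{Lett. Math. Phys.} 51 (2000), 83--118.

\bibitem[CD93]{CD93} V. A. Chulaevsky and E. I. Dinaburg, Methods of KAM-theory for long-range quasi-periodic operators on $\Z^\nu$. Pure point spectrum, \emph{Comm. Math. Phys.} 153 (1993), 559--577.

\bibitem[CSZ22]{CSZ22} H. Cao, Y. Shi and Z. Zhang, Quantitative Green's function estimates for lattice quasi-periodic Schr\"odinger operators, arXiv:2209.03808.

\bibitem[CSZ23]{CSZ23} H. Cao, Y. Shi and Z. Zhang, Localization and regularity of the integrated density of states for Schr\"odinger operators on $\Z^d$ with $C^2$-cosine like quasi-periodic potential, \emph{Comm. Math. Phys.} 404 (2023); arXiv:2303.01071.

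\bibitem[CSZ24a]{CSZ24} H. Cao, Y. Shi and Z. Zhang, On the spectrum of quasi-periodic Schr\"odinger operators on $\Z^d$ with $C^2$-cosine type potentials, \emph{Comm. Math. Phys.} 405 (2024); arXiv:2310.07407.

\bibitem[CSZ24b]{CSZ25} H. Cao, Y. Shi and Z. Zhang, Localization for Lipschitz monotone quasi-periodic Schr\"odinger operators on $\Z^d$ via Rellich functions analysis, arXiv:2407.01970.

\bibitem[CSZ26]{CSZ26} H. Cao, Y. Shi and Z. Zhang, Anderson localization and H\"older continuity of the integrated density of states for analytic quasiperiodic Schr\"odinger operators, arXiv:2603.07180.

\bibitem[Eli97]{Eli97} L. H. Eliasson, Discrete one-dimensional quasi-periodic Schr\"odinger operators with pure point spectrum, \emph{Acta Math.} 179 (1997), 153--196.

\bibitem[FSW90]{FSW90} J. Fr\"ohlich, T. Spencer and P. Wittwer, Localization for a class of one dimensional quasi-periodic Schr\"odinger operators, \emph{Comm. Math. Phys.} 132 (1990), 5--25.

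\bibitem[FV25]{FV25} Y. Forman and T. VandenBoom, Localization and Cantor spectrum for quasiperiodic discrete Schr\"odinger operators with asymmetric, smooth, cosine-like sampling functions, \emph{Mem. Amer. Math. Soc.} (2025).

\bibitem[GK06]{GK06} F. Germinet and A. Klein, New characterizations of the region of complete localization for random Schr\"odinger operators, \emph{J. Stat. Phys.} 122 (2006), 73--94.

\bibitem[GY20]{GY20} L. Ge and J. You, Arithmetic version of Anderson localization via reducibility, \emph{Geom. Funct. Anal.} 30 (2020), 1370--1401.

\bibitem[Jit99]{Jit99} S. Jitomirskaya, Metal-insulator transition for the almost Mathieu operator, \emph{Ann. of Math.} 150 (1999), 1159--1175.

\bibitem[Kir08]{Kir08} W. Kirsch, An invitation to random Schr\"odinger operators, in \emph{Random Schr\"odinger Operators}, Panor. Synth\`eses 25, Soc. Math. France, 2008.

\bibitem[Sin87]{Sin87} Ya. G. Sinai, Anderson localization for one-dimensional difference Schr\"odinger operator with quasiperiodic potential, \emph{J. Stat. Phys.} 46 (1987), 861--909.

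\bibitem[XGW]{XGW} J. Xu, L. Ge and Y. Wang, The H\"older continuity of Lyapunov exponents for a class of cos-type quasiperiodic Schr\"odinger cocycles, preprint.

\end{thebibliography}
\end{document}
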